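\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Propagation rates: a short proof]{A short proof of the propagation rates of the fractional Fisher-KPP equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Du and Ni recently showed that the free boundaries of a spreading solution of $u_t+d(-\Delta)^su=f(u)$ advance like $t^{1/(2s)}$, $t\ln t$ or $t$, according as $s<1/2$, $s=1/2$ or $s>1/2$, and they identified the leading coefficients. We give a short proof of their theorem. One lower solution, valid for every $s\in(0,1)$, shows that $u$ is close to $1$ outside a thin boundary layer. For $s\le 1/2$ this reduces the problem to an ordinary differential equation. For $s>1/2$ we compare the long-time limits of the solution with their own time translates, which gives the spreading speed and the semi-wave at once. The argument also shows that the velocity and the profile of the solution converge to those of the semi-wave.

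\bigskip
\noindent\textbf{Keywords}: Fractional Laplacian, free boundary, semi-wave, accelerated propagation.

\medskip
\noindent\textbf{AMS Subject Classification}: 35B40, 35R11, 35R35
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the long-time behaviour of the free boundary problem
\begin{equation}\label{P}
\begin{cases}
u_t+d(-\Delta)^su=f(u), & t>0,\ g(t)<x<h(t),\\[2pt]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[2pt]
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\!\int_{h(t)}^{\infty}\frac{u(t,x)}{|x-y|^{1+2s}}\dd y\dd x, & t>0,\\[8pt]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\!\int_{-\infty}^{g(t)}\frac{u(t,x)}{|x-y|^{1+2s}}\dd y\dd x, & t>0,\\[8pt]
u(0,\cdot)=u_0,\quad h(0)=-g(0)=h_0.
\end{cases}
\end{equation}
Here $0<s<1$ and $d,\mu,h_0>0$, while $u_0\in C(\R)$ is nonnegative, nontrivial, and zero outside $(-h_0,h_0)$. The standing hypothesis on $f$ is
\begin{description}
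\item[(f1)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, and $f(u)/u$ is non-increasing in $u>0$.
\end{description}
In particular $f$ is positive on $(0,1)$ and negative on $(1,\infty)$.

Chen, Du and Ni \cite{CDN1} proved that \eqref{P} has a unique global classical solution, and gave criteria for spreading. For such a solution $u\geq0$ is continuous on $[0,\infty)\times\R$, the functions $g,h$ are $C^1$ for $t>0$, and between the free boundaries $u$ is $C^1$ in $t$ and locally $C^{2s+\alpha}$ in $x$ for some $\alpha>0$. \emph{Spreading} means that, as $t\to\infty$,
\[
h(t)\to\infty,\qquad g(t)\to-\infty,\qquad u(t,\cdot)\to1\ \text{ locally uniformly}.
\]

The model descends from the local one of Du and Lin \cite{DL}, and from the nonlocal one of Cao, Du, Li and Li \cite{CDLL}, whose kernel is integrable. For the latter, Du, Li and Zhou \cite{DLZ} determined the spreading speed by means of a semi-wave, and Du and Ni \cite{DN1,DN2} found the rates of acceleration. Without free boundaries, the fractional equation spreads exponentially fast \cite{CR}. The rates for \eqref{P} were obtained in \cite{CDN2}, and our purpose is to give a simpler proof of the main theorem of that paper.

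\begin{theorem}[Chen, Du and Ni \cite{CDN2}]\label{T1}
Let $0<s<1$, let {\bf (f1)} hold, and let $(u,g,h)$ be a spreading solution of \eqref{P}.
\begin{itemize}
\item[(i)] If $s<\frac12$, then
\[
\lim_{t\to\infty}\frac{h(t)}{t^{1/(2s)}}=\lim_{t\to\infty}\frac{-g(t)}{t^{1/(2s)}}=\Big(\frac{2^{1-2s}\mu}{1-2s}\Big)^{1/(2s)}.
\]
\item[(ii)] If $s=\frac12$, then
\[
\lim_{t\to\infty}\frac{h(t)}{t\ln t}=\lim_{t\to\infty}\frac{-g(t)}{t\ln t}=\mu.
\]
\item[(iii)] If $s>\frac12$, then, with $c_0>0$ given by Theorem \ref{T2},
\[
\lim_{t\to\infty}\frac{h(t)}{t}=\lim_{t\to\infty}\frac{-g(t)}{t}=c_0.
\]
\end{itemize}
For each $\lambda\in(0,1)$, the level set $\{x:u(t,x)=\lambda\}$ propagates in both directions at these same rates.
\end{theorem}

The speed in (iii) comes from the semi-wave problem. A \emph{semi-wave} is a pair $(c,w)$, with $c\in\R$ and $w\in C(\R;[0,1])$, that satisfies pointwise
\begin{equation}\label{SW}
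\begin{cases}
d(-\Delta)^sw-cw'=f(w)\quad\text{in }(-\infty,0),\\[2pt]
w(-\infty)=1,\qquad w=0\ \text{ in }[0,\infty),\\[2pt]
\displaystyle c=\frac{\mu}{2s}\int_0^\infty w(-z)z^{-2s}\dd z.
\end{cases}
\end{equation}

\begin{theorem}\label{T2}
In case {\rm(iii)} of Theorem \ref{T1}, there is exactly one semi-wave $(c_0,w)$. Its speed is positive, and $w$ is strictly decreasing on $(-\infty,0]$. Moreover, as $t\to\infty$,
\begin{equation}\label{conv}
h'(t)\to c_0,\qquad \sup_{x\ge0}|u(t,x)-w(x-h(t))|\to0,
\end{equation}
and symmetrically at the left boundary.
\end{theorem}

The assertions on $(c_0,w)$ are also due to \cite{CDN2}, while \eqref{conv} goes beyond that paper.

The proof in \cite{CDN2} first solves the upper two lines of \eqref{SW} for every $c\ge0$. This takes two layers of approximation, Green function and regularity estimates for operators with drift, and the exponential spreading result of \cite{CR}. The speed $c_0$ is then selected by continuity, and each of the three ranges of $s$ is given its own upper and lower bounds. We obtain the semi-wave as a limit of $u$ itself, so the auxiliary profiles with $c\ne c_0$ are neither needed nor constructed here. We use one lower solution for all $s$, and no comparison principle for \eqref{P}. Only two outside results enter the proof: the $s$-harmonicity of $x_+^s$, and, for $s>1/2$, the interior estimates of \cite{FR}.

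Several ideas have earlier sources. Lower solutions with a plateau and a transition layer appear in \cite{DN1,CDN2}. The estimate in Lemma \ref{L:bdry}, and its use to bound $h'$, are in \cite{CDN2}, where the estimate rests on heat kernel bounds. Identity \eqref{square} is that of C\'ordoba and C\'ordoba \cite{CC}, and lower bounds for its last term were exploited by Constantin and Vicol \cite{CV}. Lemma \ref{L:comp} is a version of the usual KPP comparison with multiples of a solution, as in \cite{DLZ,CDN2}. Sliding an entire solution against its time translates is a method of Berestycki and Hamel \cite{BH}. Entire limits were used for local free boundary problems in \cite{DMZ}, with the semi-wave known in advance.

Section 2 contains the estimates common to all $s$. Section 3 treats a class of entire solutions that includes the semi-waves. The case $s>1/2$ is completed in Section 4, and the case $s\le1/2$ in Section 5.

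\section{The boundary layer}

Throughout, $(u,g,h)$ is a spreading solution, and $C$ denotes positive constants that depend only on the data and on this solution. We write
\[
A\varphi(x):=d(-\Delta)^s\varphi(x)={\rm p.v.}\!\int_\R[\varphi(x)-\varphi(y)]J(x-y)\dd y,\qquad J(z)=\frac{d\,c_s}{|z|^{1+2s}},
\]
where $c_s>0$ is the normalizing constant, and
\[
\nu:=\frac\mu{2s},\qquad \ell(t):=h(t)-g(t),\qquad \rho(t,x):=\min\{h(t)-x,\ x-g(t)\}.
\]
The function $h$ is nondecreasing, $g$ is non-increasing, and
\begin{equation}\label{flux}
h'(t)=\nu\int_0^{\infty}u(t,h(t)-z)\,z^{-2s}\dd z.
\end{equation}
Since $(u(t,-x),-h,-g)$ is again a spreading solution, every statement about $h$ has a counterpart for $-g$.

\subsection{Upper bounds}

We begin with the standard maximum principle.

\begin{lemma}\label{L:mp}
Let $W$ be bounded and continuous on $[t_1,t_2]\times\R$. Let $Q$ be a bounded, relatively open subset of $(t_1,t_2]\times\R$ in which $W_t+AW\ge-L|W|$, for some constant $L\geq 0$.
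\begin{itemize}
\item[(a)] If $W\ge0$ outside $Q$, then $W\ge0$ everywhere.
\item[(b)] Suppose $W\ge0$ and $Q=(t_1,t_2]\times I$ with $I$ an open interval. If $x_0\in I$ and $W(t_1,x_0)>0$, then $W(t_2,x_0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $e^{-(L+1)t}W$ attains a negative minimum in $Q$. There $W_t\le-(L+1)|W|$ and $AW\le0$, a contradiction.

(b) Take $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le W(t_1,\cdot)$ and $\zeta(x_0)>0$. The continuous function $A\zeta$ is negative wherever $\zeta=0$. By compactness, $A\zeta\le L'\zeta$ on $\overline I$ for some $L'>0$. Now apply (a) to $W-e^{-(L+L')(t-t_1)}\zeta$.
\end{proof}

Let $M:=\max\{1,\|u_0\|_\infty\}$. Comparing $u$ with the solution of $y'=f(y)$, $y(0)=M$, we get
\begin{equation}\label{ode}
0\le u\le M,\qquad \limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1.
\end{equation}

\begin{lemma}\label{L:bdry}
We have $u(t,x)\le C\rho(t,x)_+^s$ for $t\ge1$ and $x\in\R$.
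\end{lemma}

\begin{proof}
Recall that $(-\Delta)^s(z_+^s)=0$ for $z>0$ \cite[Proposition 3.1]{RS}. Hence $b(z):=\min\{z_+^s,1\}$ satisfies, for $0<z<1$,
\[
Ab(z)=\int_1^\infty(y^s-1)J(y-z)\dd y\ge\int_1^\infty(y^s-1)J(y)\dd y=:k>0.
\]
Choose $B\ge M$ with $Bk\ge M+\max_{[0,M]}f$. For fixed $T\ge1$, consider
\[
W(t,x):=B\,b(h(T)-x)+M(T-t)-u(t,x)\quad\text{on }[T-1,T]\times\R,
\]
and let $Q$ be the set where $t>T-1$, $\rho(t,x)>0$ and $x>h(T)-1$. In $Q$ we have $0<h(T)-x<1$, so $W_t+AW\ge Bk-M-f(u)\ge0$. At a point outside $Q$, either $t=T-1$, or $u=0$, or $b(h(T)-x)=1$; in each case $W\ge0$. Lemma \ref{L:mp}(a) gives $u(T,x)\le B(h(T)-x)_+^s$. The left boundary is symmetric.
\end{proof}

Fix $t_*\ge1$ with $\ell(t_*)\ge1$. For $t\ge t_*$ define
\[
\Phi(r):=\int_1^rz^{-2s}\dd z,\qquad v(t):=1+\Phi(\ell(t)),\qquad \sigma(t):=v(t)^{1/(1-s)}.
\]
Splitting the integral in \eqref{flux} at $z=1$ and using Lemma \ref{L:bdry} on $(0,1)$, we obtain
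\begin{equation}\label{speed}
0\le h'(t),\,-g'(t)\le C+\nu\|u(t,\cdot)\|_\infty\Phi(\ell(t))\le Cv(t)\qquad(t\ge t_*).
\end{equation}
The functions $v$ and $\sigma$ are nondecreasing, $1\le v\le\sigma$, and
\begin{equation}\label{sigma}
\sigma=\begin{cases}O(\ell^{(1-2s)/(1-s)})&\text{if }s<1/2,\\ O(\ln^2\ell)&\text{if }s=1/2,\\ O(1)&\text{if }s>1/2.\end{cases}
\end{equation}
In all three cases $\sigma=o(\ell)$ as $t\to\infty$.

\subsection{The lower bound}

We show next that the boundary layer has width $O(\sigma)$.

\begin{proposition}\label{P:layer}
For every $\eps\in(0,1)$ there is $K\ge1$ such that, for all large $t$,
\[
u(t,x)\ge1-\eps\quad\text{whenever }\rho(t,x)\ge K\sigma(t).
\]
\end{proposition}

\begin{proof}
Put $\kappa:=f(1-\eps)/(1-\eps)>0$, so that $f(r)\ge\kappa r$ on $[0,1-\eps]$. Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For a large constant $N\geq1$, let
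\[
R(t):=N\sigma(t),\qquad \chi(t,x):=\eta\big(\rho(t,x)/R(t)\big).
\]
Take $t_0=t_0(N)\geq t_*$ such that $\ell\ge3R$ for $t\ge t_0$. For these $t$ we have $\chi\equiv1$ near the corner of $\rho$, so $\chi$ is $C^1$ in $t$ and smooth in $x$.

\smallskip
{\bf Step 1:} For $N$ large, $(\partial_t+A)\chi^2\le\kappa\chi^2$ wherever $t\geq t_0$ and $\rho>0$.

From $0\le\chi\le1$ and $|\chi_{xx}|\le CR^{-2}$ we get $|A\chi|\le CR^{-2s}$. From \eqref{speed} and $R'\ge0$ we get $\chi_t\le Cv/R$. Since $v=(R/N)^{1-s}$ and $R\ge N$,
\[
\chi_t+A\chi\le\delta R^{-s},\qquad\text{where }\delta:=C(N^{s-1}+N^{-s})\to0\ \text{ as }N\to\infty.
\]
The identity $a^2-b^2=2a(a-b)-(a-b)^2$ gives
\begin{equation}\label{square}
A(\chi^2)=2\chi A\chi-\Gamma,\qquad \Gamma(t,x):=\int_\R[\chi(t,x)-\chi(t,y)]^2J(x-y)\dd y.
\end{equation}
Therefore
\[
(\partial_t+A)\chi^2\le2\delta R^{-s}\chi-\Gamma.
\]
This proves the claim at points where $\kappa\chi\ge2\delta R^{-s}$.

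At any other point $\chi<2\delta R^{-s}/\kappa$, which is at most $1/2$ if $N$ is large. Thus $0<\rho<R$, and there is an interval of length $R$, lying within distance $2R$ of $x$, on which $\chi=1$. Consequently, for $N$ large,
\[
\Gamma\ge\frac R4J(2R)=\frac{J(2)}4R^{-2s}\ge\frac{4\delta^2}{\kappa}R^{-2s}\ge2\delta R^{-s}\chi,
\]
and the claim holds again.

\smallskip
{\bf Step 2:} Comparison.

By Step 1, $\underline u:=(1-\eps)\chi^2$ satisfies $\underline u_t+A\underline u\le f(\underline u)$ where $\rho>0$, and it vanishes elsewhere. By spreading, there is $T>0$ with $u(t_0+T,\cdot)\ge1-\eps$ on $[g(t_0),h(t_0)]$. As the range of the solution expands, $u(t+T,x)$ solves the equation where $\rho(t,x)>0$. Lemma \ref{L:mp}(a) yields $u(t+T,x)\ge\underline u(t,x)$ for $t\ge t_0$. In particular,
\[
u(t+T,x)\ge1-\eps\quad\text{if }t\ge t_0\text{ and }\rho(t,x)\ge N\sigma(t).
\]
By \eqref{speed}, $\rho(t,x)\ge\rho(t+T,x)-CT\sigma(t+T)$. So $K:=N+CT$ has the required property.
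\end{proof}

\section{The semi-wave problem}

In this section and the next, $s\in(\frac12,1)$. We call $(U,H)$ a \emph{front} if $U\in C(\R^2;[0,1])$, $H\in C^1(\R)$, and the following hold pointwise for all $t\in\R$:
\begin{gather}
U_t+AU=f(U)\ \text{ for }x<H(t),\qquad U=0\ \text{ for }x\ge H(t),\label{F1}\\
U(t,H(t)-z)\to1\ \text{ as }z\to\infty,\ \text{ uniformly in }t,\label{F2}\\
H'(t)=\nu\int_0^\infty U(t,H(t)-z)\,z^{-2s}\dd z.\label{F3}
\end{gather}
Translates of a front in $t$ or $x$ are fronts, and $(c,w)$ is a semi-wave exactly when $(w(x-ct),ct)$ is a front. Every front has $H'>0$. Also $U>0$ for $x<H(t)$, because at a zero we would have $U_t=f(U)=0$ and $AU<0$.

\begin{lemma}\label{L:comp}
Let $(U,H)$ and $(V,G)$ be fronts with $G\le H$ on $(-\infty,t_0]$. Then $V\le U$ on $(-\infty,t_0]\times\R$.
\end{lemma}

\begin{proof}
We may take $t_0=0$, and we consider only $t\le0$. If the conclusion fails, then $V>\lambda U$ at some point, for some $\lambda>1$. Fix $\theta\in(1/\lambda,1)$, and $Z>0$ such that $U\ge\theta$ for $x\le H(t)-Z$. For every small $\eps>0$, the function
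\[
q:=\frac{e^{\eps t}\,V}{U+\eps}
\]
exceeds $\lambda$ somewhere. On the other hand $q\le1/\theta<\lambda$ for $x\le H(t)-Z$, $q=0$ for $x\ge G(t)$, and $q\le e^{\eps t}/\eps$. So $q$ attains its maximum at a point $(t_1,x_1)$ with $x_1<G(t_1)\le H(t_1)$. Let $k>\lambda$ be the value of $V/(U+\eps)$ at this point. Then
\[
W:=e^{\eps(t_1-t)}(U+\eps)-V/k\ge0,\qquad W(t_1,x_1)=0.
\]
Moreover $W(t_1,y)\ge\theta-1/\lambda$ for $y\le x_1-Z$. Hence, at $(t_1,x_1)$,
\[
W_t+AW\le-\Big(\theta-\frac1\lambda\Big)\int_Z^\infty J(z)\dd z,
\]
a negative number that does not depend on $\eps$. At the same point $U+\eps=V/k\le1$, and {\bf (f1)} gives $f(V)/k\le f(V/k)=f(U+\eps)$. So by \eqref{F1},
\[
W_t+AW=-\eps(U+\eps)+f(U)-f(V)/k\ge-\eps\big(1+\max_{[0,1]}|f'|\big).
\]
For small $\eps$ the last two displays are incompatible.
\end{proof}

The next lemma says that one front cannot overtake another.

\begin{lemma}\label{L:touch}
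Let $(U,H)$ and $(V,G)$ be fronts. If the maximum of $G-H$ over $(-\infty,t_0]$ is attained at $t_0$, then $G-H$ is constant on $(-\infty,t_0]$.
\end{lemma}

\begin{proof}
After translations, $t_0=0$, $G(0)=H(0)$, and $G\le H$ for $t\le0$. Then $G'(0)\ge H'(0)$, and $W:=U-V\ge0$ for $t\le0$ by Lemma \ref{L:comp}. In view of \eqref{F3}, this forces $W(0,\cdot)\equiv0$.

Suppose $G(t_1)<H(t_1)$ for some $t_1<0$. Then $W(t_1,G(t_1))=U(t_1,G(t_1))>0$, so $W(t_1,x_0)>0$ for some $x_0<G(t_1)$. Since $G$ increases, both $U$ and $V$ solve the equation in $(t_1,0]\times(-\infty,G(t_1))$. Lemma \ref{L:mp}(b) gives $W(0,x_0)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:uniq}
There is at most one semi-wave, and its profile is strictly decreasing on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $(c_1,w_1)$ and $(c_2,w_2)$ be semi-waves with $c_1\ge c_2$. Lemma \ref{L:touch}, with $G=c_1t$, $H=c_2t$ and $t_0=0$, gives $c_1=c_2$. Lemma \ref{L:comp}, used in both directions, then gives $w_1=w_2$.

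Let $(c,w)$ be a semi-wave and $\delta>0$. By Lemma \ref{L:comp}, $W:=w-w(\cdot+\delta)\ge0$. On $[-\delta,0)$ we have $W=w>0$. At a zero $x<-\delta$ of $W$ we would have $W'=0$ and $AW<0$, whereas the equation gives $AW-cW'=0$. So $W>0$ on $(-\infty,0)$.
\end{proof}

\section{Spreading speed for $s\in(\frac12,1)$}

We use the following special case of the interior estimates of Fern\'andez-Real and Ros-Oton. Here $C^\alpha$ refers to both variables, and $C_t^\beta$, $C_x^\beta$ to one variable, uniformly in the other.

\begin{lemma}[{\cite[Theorems 1.1 and 1.3]{FR}}]\label{L:FR}
Let $S=(-1,0)\times\R$, $Q=(-1,0)\times(-1,1)$ and $Q'=(-\frac12,0)\times(-\frac12,\frac12)$. Let $W\in L^\infty(S)$ be a weak solution of $W_t+AW=F$ in $Q$, and let $0<\alpha<2-2s$. Then, with $C$ depending only on $s,d,\alpha$,
\begin{align}
\|W\|_{C^{1/2}(Q')}&\le C\big(\|W\|_{L^\infty(S)}+\|F\|_{L^\infty(Q)}\big),\label{FR1}\\
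\|W\|_{C_t^{1+\alpha/(2s)}(Q')}+\|W\|_{C_x^{2s+\alpha}(Q')}&\le C\big(\|W\|_{C^\alpha(S)}+\|F\|_{C^\alpha(Q)}\big).\label{FR2}
\end{align}
\end{lemma}

\begin{lemma}\label{L:limit}
Every sequence $t_n\to\infty$ has a subsequence along which
\[
u_n(t,x):=u(t_n+t,h(t_n)+x)\to U(t,x),\qquad h_n(t):=h(t_n+t)-h(t_n)\to H(t)
\]
locally uniformly, and $h_n'\to H'$ pointwise, where $(U,H)$ is a front.
\end{lemma}

\begin{proof}
Since $s>1/2$, the functions $v$ and $\sigma$ are bounded. By \eqref{speed} there is $\Lambda\ge1$ with $h',-g'\le\Lambda$ for $t\ge t_*$.

\smallskip
{\bf Step 1:} The function $u$ is bounded in $C^{s/4}([t_*+1,\infty)\times\R)$.

Let $P=(t,x)$ and $P'=(t',x')$ lie in this set, with $|t-t'|+|x-x'|=r^4$ and $0<r\le1/4$. If $\rho(P)\le2\Lambda r$, then $\rho(P')\le3\Lambda r$, and $u(P),u(P')\le Cr^s$ by Lemma \ref{L:bdry}. If $\rho(P)>2\Lambda r$, then, because $r^{2s}\le r$, the function
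\[
W(\tau,y):=u\big(t+r^{2s}(\tau+\tfrac14),\,x+ry\big)
\]
solves $W_\tau+AW=r^{2s}f(W)$ in $Q$. The points $P,P'$ correspond to points of $Q'$ at distance at most $r^2$, so $|u(P)-u(P')|\le Cr$ by \eqref{FR1}. In both cases $|u(P)-u(P')|\le Cr^s$, as required.

\smallskip
{\bf Step 2:} Passage to the limit.

By the Arzel\`a--Ascoli theorem, a subsequence of $(u_n,h_n)$ converges locally uniformly to some $(U,H)$. We have $0\le U\le1$ by \eqref{ode}, and $U=0$ for $x\ge H(t)$.

Since $\ell\to\infty$, the function $u_n$ solves the equation on any given compact subset of $\{x<H(t)\}$ once $n$ is large. Take $\alpha=\min\{s/4,1-s\}$. By Step 1 and \eqref{FR2}, the $u_n$ are locally bounded in $C_t^{1+\alpha/(2s)}$ and $C_x^{2s+\alpha}$ there. Thus $\partial_tu_n\to U_t$ and $Au_n\to AU$ pointwise, which proves \eqref{F1}.

Proposition \ref{P:layer} gives $U(t,H(t)-z)\ge1-\eps$ for all $t$ and all $z\ge K\sup\sigma$. This is \eqref{F2}.

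Finally, by Lemma \ref{L:bdry} the integrand in \eqref{flux} is at most $C\min\{z^s,1\}z^{-2s}$, which is integrable on $(0,\infty)$. By dominated convergence, $h_n'(t)$ converges boundedly to the right side of \eqref{F3}, and this limit is continuous in $t$. Integration in $t$ gives $H\in C^1$ and \eqref{F3}.
\end{proof}

We call the fronts obtained in Lemma \ref{L:limit} \emph{limit fronts}.

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iii)} and Theorem \ref{T2}]\

{\bf Step 1:} For each $\tau>0$, the increment $h(t+\tau)-h(t)$ converges as $t\to\infty$.

Let $a\le b$ be its lower and upper limits, both finite by \eqref{speed}. Apply Lemma \ref{L:limit} to a sequence that realizes $b$. The resulting limit front $(U,H)$ satisfies $H(t+\tau)-H(t)\le b$ for all $t$, with equality at $t=0$. Lemma \ref{L:touch}, applied to this front and its time translate, gives
\[
H(t+\tau)-H(t)=b\quad\text{for all }t\le0.
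\]
In the same way, with the roles of the front and its translate exchanged, a sequence that realizes $a$ yields a limit front $(V,G)$ with
\[
G(t+\tau)-G(t)=a\quad\text{for all }t\le0.
\]
If $a<b$, then $H(t)-G(t)\to-\infty$ as $t\to-\infty$. So $H-G$ attains its maximum over $(-\infty,0]$ at some $t_0$. By Lemma \ref{L:touch} it is constant on $(-\infty,t_0]$, which is absurd. Hence $a=b$.

\smallskip
{\bf Step 2:} Every limit front is given by the semi-wave.

The limit in Step 1 is a nonnegative additive function of $\tau$, so it equals $c_0\tau$ for some constant $c_0$. Thus every limit front $(U,H)$ has $H(t)=c_0t$, and in particular $c_0>0$. For each $\tau\in\R$, the front $(U(t+\tau,x+c_0\tau),c_0t)$ has the same boundary as $(U,H)$. By Lemma \ref{L:comp} the two coincide. Therefore $U(t,x)=w(x-c_0t)$ with $w:=U(0,\cdot)$, and $(c_0,w)$ is a semi-wave. By Lemma \ref{L:uniq} it is the only one, and $w$ is strictly decreasing on $(-\infty,0]$.

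\smallskip
{\bf Step 3:} Conclusion.

As the limit front is unique, Lemma \ref{L:limit} shows that $h'(t)\to c_0$ and $u(t,h(t)+\cdot)\to w$ locally uniformly. In particular $h(t)/t\to c_0$. For $0\le x\le h(t)-Z$, with $Z$ and $t$ large, both $u(t,x)$ and $w(x-h(t))$ are close to $1$, by \eqref{ode} and Proposition \ref{P:layer}. For $x\ge h(t)$ both vanish. This proves \eqref{conv}. The reflected solution leads to the same semi-wave, by uniqueness, so $-g(t)/t\to c_0$ as well.
\end{proof}

\section{Rates of acceleration for $s\in(0,\frac12]$}

Below, $p\sim q$ means that $p/q\to1$ as $t\to\infty$.

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)} and {\rm(ii)}]
Fix $\eps\in(0,1)$ and take $K$ from Proposition \ref{P:layer}. By that proposition and \eqref{flux}--\eqref{speed}, for large $t$,
\[
\nu(1-\eps)\big[\Phi(\ell-K\sigma)-\Phi(K\sigma)\big]\le h'\le C+\nu(1+\eps)\Phi(\ell).
\]
Here $\Phi(r)=(r^{1-2s}-1)/(1-2s)$ if $s<1/2$, and $\Phi(r)=\ln r$ if $s=1/2$. In either case $\Phi(\ell)\to\infty$, and \eqref{sigma} gives $\Phi(\ell-K\sigma)\sim\Phi(\ell)$ and $\Phi(K\sigma)=o(\Phi(\ell))$. Since $\eps$ is arbitrary, $h'\sim\nu\Phi(\ell)$. By symmetry $-g'\sim\nu\Phi(\ell)$. It follows that
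\[
\ell'\sim\frac\mu s\,\Phi(\ell),\qquad h\sim-g\sim\frac\ell2.
\]

If $s<1/2$, then $(\ell^{2s})'=2s\,\ell^{2s-1}\ell'\to2\mu/(1-2s)$. Hence
\[
h^{2s}\sim(-g)^{2s}\sim2^{-2s}\ell^{2s}\sim\frac{2^{1-2s}\mu}{1-2s}\,t,
\]
which is (i).

If $s=1/2$, then $(\ell/\ln\ell)'\to2\mu$, so $\ell/\ln\ell\sim2\mu t$. Taking logarithms gives $\ln\ell\sim\ln t$. Hence $h\sim-g\sim\ell/2\sim\mu t\ln t$, which is (ii).
\end{proof}

It remains to locate the level sets, for any $s\in(0,1)$. Given $\lambda\in(0,1)$, apply Proposition \ref{P:layer} with $\eps<1-\lambda$. For large $t$, the set $\{x:u(t,x)=\lambda\}$ is contained in
\[
[g,\,g+K\sigma]\cup[h-K\sigma,\,h],
\]
and by continuity it meets both intervals. Since $\sigma=o(\ell)$ and $h\sim-g\sim\ell/2$, it propagates at the same rates as $g$ and $h$. This completes the proof of Theorem \ref{T1}.

\end{document}
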